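\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmin}{\theta_{\min}}

\title{Costly Data Unravel Selective Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sender who buys observations one at a time, privately decides which experiments to run and when to stop, and discloses any subset of the results. When the size of a dataset is exogenous and unknown, selective disclosure causes pooling however large the dataset is. We show that pooling disappears when the sender pays for the data. In any statistical model with finitely many outcomes, each of probability bounded away from zero, and with a small chance that the sender is honest, every equilibrium reveals the value of the state as observations become cheap. No single-crossing condition is needed. The sender's total spending does not vanish. It converges to the unique solution of an equation in maximal likelihood ratios, which also gives the receiver's inference rule and depends on the prior only through its support. With binary outcomes, the receiver's estimate is asymptotically as precise as if they had seen the entire dataset.
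\end{abstract}

\section{Introduction}

A firm that submits trial results to a regulator has made three choices out of the regulator's sight: what to test, when to stop, and what to report. Each choice can make the evidence look better than the truth. The regulator can check that the reported observations are real, but has little way of knowing how many others were discarded.

\citet{Gao} analyzes the last of these choices. Her sender is endowed with a large dataset of privately known size. Senders with a bad state and much data drop observations until they resemble senders with a good state and little data, so the receiver remains uncertain even in the limit. She leaves open what happens when the sender acquires data at a cost, and suggests that cheap data may be over-collected. We answer this question in a model where the sender starts out uninformed and makes all three choices adaptively.

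Our first result, Theorem~\ref{thm:main}, is that disclosure unravels. As the cost per observation goes to zero, the receiver learns the value of the state in every equilibrium. The state space may be finite, parametric or full-dimensional, and the outcomes need not be ordered. We discipline beliefs with a vanishing probability that the sender is honest. The reason for unraveling is that discarded observations must still be paid for. A dataset that looks like a given state is strictly cheaper to produce in that state than in any other, so a sender who is pooled with worse types gains by collecting a little more.

The theorem also determines the outcome. The sender's net payoff converges to the unique solution of one equation, which tells us how much the sender spends in each state and how the receiver values a submission. Spending stays bounded away from zero in every state that is better than the worst, which confirms the over-collection conjecture. When the object of interest is a mean, the receiver's rule is the smaller of the reported average and a square-root function of the reported total.

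Our second result, Theorem~\ref{thm:rate}, bounds the gap between what the receiver infers and what the sender knows. For a single experiment with cost $c$ per observation, the gap away from the worst state is at most of order $c^{1/3}$, up to logarithms and the share of honest senders. With finitely many states, or with binary outcomes, the order is $c$. In the binary case this is far below the sender's own sampling error, so the receiver attains the Cram\'er--Rao variance of the whole dataset, including the part that is never shown.

Finally, Theorem~\ref{thm:private} reconciles these findings with the exogenous-data model. It allows the sender's cost and capacity to be private, and shows that a sender can be undervalued only if capacity runs out or if cost differences are large enough to mask differences between states.

\subsection{Related literature}

\citet{Grossman} and \citet{Milgrom} prove unraveling when the receiver knows what evidence the sender holds. It fails when the endowment is uncertain, as in \citet{Dye}, \citet{Shin}, \citet{Dziuda} and \citet{Gao}. We take the evidence structure and the distinguishability factors from Gao. Honest senders appear in \citet{Dziuda} and in the truth-leaning refinement of \citet{HKP}, and \citet{AG} use behavioral types in a similar way to price every contract in a market.

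The closest work on acquisition is \citet{FS}. They study hidden sequential sampling of binary signals before an approval decision, and show that a large enough number of favorable signals can persuade. The idea that sampling costs screen senders is theirs. \citet{Henry} shows that unobserved research effort can be excessive, and \citet{MP} show that mandatory disclosure can remove the incentive to test. Hidden testing is studied further by \citet{FL}, \citet{Herresthal} and \citet{Lou}. \citet{DFP} ask when a sender with a privately known capacity for further experiments can attain the commitment payoff. To our knowledge, no earlier result gives full revelation across equilibria, or a unique limit outcome, for a general statistical model with hidden sequential sampling.

Our limit is a least-cost separating outcome in the sense of \citet{Spence} and \citet{Riley}, and the deviation that breaks pooling is familiar from \citet{CS}. Their uniqueness result uses single crossing, without which refined equilibria can pool \citep{CIS}. Our types are unordered, the sender learns while signaling, and the signal is random. With one experiment, our limit equation is an asymmetric version of the discounted global slope equation studied by \citet{LT}. The pooling caused by private costs in Section~\ref{sec:exog} is related to \citet{FK}.

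\section{Model}

\textbf{States and payoffs.} There is a finite set $\cE$ of experiments. Experiment $e$ has a finite outcome set $\cD_e$. These sets are disjoint, with union $\cD$. A state is a vector $f=(f(d))_{d\in\cD}$ that restricts to a probability distribution on each $\cD_e$. The common prior $\beta_0$ has compact support $\cF$, and $f(d)\ge b>0$ for all $f\in\cF$ and $d\in\cD$.

The value of the state is a continuous function $\theta:\cF\to[0,1]$ with minimum $\tmin$. Different states may have the same value, so nuisance parameters are allowed. The receiver's action $a$ is their posterior expectation of $\theta(f)$.

\textbf{Evidence.} The sender does not know $f$. At each step they either stop, or pay $c>0$, choose an experiment, and observe an outcome drawn from $f$, independently of the past given $f$. Their dataset $t\in\mathbb{N}^{\cD}$ counts the outcomes. We write $|t|$ for the sum of its coordinates and $\tau$ for its size at stopping. The sender's payoff is $a-c\tau$.

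The sender's choices depend only on past data, so the posterior at $t$ does not depend on their strategy. We call $m(t)=\E[\theta(f)\mid t]$ the \emph{face value} of $t$.

\textbf{Messaging and inference.} After stopping, the sender discloses a message $s\le t$, and the receiver sees nothing else. With probability $\varepsilon\in(0,1)$ the sender is \emph{honest} instead of strategic. An honest sender draws $X\in\R_+^{\cE}$, independently of $f$, from a fixed continuous and strictly positive density. They run each experiment $\lfloor X_e/c\rfloor$ times and disclose everything. Every message is therefore on path.

\subsection{Equilibrium}

\begin{definition}
An \emph{equilibrium} consists of a possibly mixed strategy and a rule $a(\cdot)$ such that the strategy is optimal for the strategic sender and $a(s)=\E[\theta(f)\mid\text{message }s]$ for all $s$. It is \emph{truth-leaning} if $a(s)\le m(s)$ for all $s$.
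\end{definition}

The last condition is what results from a slight preference for full disclosure, as in \citet{HKP}. Most of our results do not use it.

\begin{proposition}\label{prop:exist}
A truth-leaning equilibrium exists for every $c$ and $\varepsilon$.
\end{proposition}

Some discipline on beliefs is needed. Without honest senders, the receiver could attribute every nonempty message to a bad state, and no data would be collected. We study sequences of games in which honest senders vanish, but not too quickly.

\begin{assumption}\label{as:limit}
Along the sequence, $c\to0$, $\varepsilon\to0$, and either
\begin{enumerate}
\item[(i)] $c/\varepsilon^4\to0$, or
\item[(ii)] there is one experiment and $\varepsilon\ge c^N$ for some fixed $N$.
\end{enumerate}
\end{assumption}

A \emph{plan} $x\in\R_+^{\cE}$ lists the amount spent on each experiment, so its total cost is $|x|=\sum_e x_e$. In state $f$ it produces approximately the dataset $xf/c$, where $xf$ has coordinates $x_ef(d)$ for $d\in\cD_e$. Following \citet{Gao}, define the distinguishability factors
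\[
r_e(g,f)=\max_{d\in\cD_e}\frac{f(d)}{g(d)},\qquad r(g,f)=(r_e(g,f))_{e\in\cE}.
\]
A sender in state $g$ must spend $x\cdot r(g,f)$ to obtain a dataset that contains $xf/c$. Every $r_e(g,f)$ is at least $1$, and at least one exceeds $1$ if $g\ne f$.

\subsection{Examples}

Both examples have one experiment. The outcomes described follow from the results of Section~\ref{sec:char}.

\subsubsection{A 3-state problem}

Take Gao's three distributions
\[
f_L=(.4,.2,.3,.1),\qquad f_M=(.4,.25,.3,.05),\qquad f_H=(.6,.2,.1,.1),
\]
and give them values $0$, $1/2$ and $1$. Then $r(f_L,f_M)=5/4$, $r(f_L,f_H)=3/2$ and $r(f_M,f_H)=2$. Single crossing fails, because the worst type imitates the best type more cheaply than the middle type does.

In the limit, the low type spends nothing. The middle type spends just enough to deter the low type, so $\frac54x=\frac12$. They spend $2/5$ and keep $1/10$. The high type must deter both, which requires $\frac32x\ge1$ and $2x\ge1-\frac1{10}$, and so spends $2/3$. All three states are revealed.

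\subsubsection{Estimating a mean}\label{ex:mean}

Let the outcomes be numbers in $[0,1]$, including $0$, and let $\theta(f)$ be the mean of $f$. Suppose that $\cF$ is closed under \emph{dilution}: a mixture of $f\in\cF$ with the point mass at $0$ is in $\cF$ whenever its mean is at least $\tmin$. Bernoulli data with success probability ranging over an interval is one case. In the limit, the sender spends
\begin{equation}\label{eq:mean}
\mu(f)=\frac{\theta(f)^2-\tmin^2}{2\theta(f)},
\end{equation}
and the receiver values an honest submission at
\begin{equation}\label{eq:sqrt}
\min\Big\{\text{reported average},\ \sqrt{\tmin^2+2c\cdot\text{reported total}}\Big\}.
\end{equation}
The second term cannot be raised by dropping observations. The sender keeps sampling until it catches up with the true mean. When $\tmin$ is small, this uses up about half of the value being proved.

\section{Characterization}\label{sec:char}

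We look for a function $U$ that gives the sender's net payoff in each state. Suppose the sender in state $f$ uses plan $x$. A sender in state $g$ can obtain the same action at the extra cost $x\cdot(r(g,f)-\one)$, where $\one$ is the vector of ones. The plan deters imitation if this extra cost covers the difference in payoffs. If the sender is valued correctly and uses the cheapest such plan, then for every $f\in\cF$,
\begin{equation}\label{eq:main}
\theta(f)-U(f)=\min\Big\{|x|:\ x\in\R_+^{\cE},\ \ U(f)-U(g)\le x\cdot\big(r(g,f)-\one\big)\ \text{ for all }g\in\cF\Big\}.
\end{equation}
Given $U$, define
\[
\mu(f)=\theta(f)-U(f),\qquad Q(x,f)=\min_{g\in\cF}\big\{U(g)+x\cdot r(g,f)\big\}.
\]
Thus $Q(x,f)$ is the lowest action for which some type would be willing to produce the dataset $xf/c$.

\begin{theorem}[Unraveling]\label{thm:main}
Equation \eqref{eq:main} has a unique continuous solution $U$. Along any sequence of equilibria satisfying Assumption~\ref{as:limit}:
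\begin{enumerate}
\item The receiver learns the value of the state: $\E|a-\theta(f)|\to0$.
\item The strategic sender's spending converges: $\E|c\tau-\mu(f)|\to0$.
\item If the equilibria are truth-leaning, the action taken after an honest submission converges in probability to $\min\{\theta(f),Q(X,f)\}$.
\end{enumerate}
\end{theorem}

Honest senders cover all plans and all states, so part 3 describes the receiver's inference rule. A dataset is worth the lesser of its face value and the amount needed to compensate its most willing producer.

To see why pooling fails, consider one experiment, and suppose that the sender in state $f$ spends $x$ and receives $v<\theta(f)$. The slightly larger dataset $(x+\lambda)f/c$ is sometimes submitted honestly. If it is also undervalued, a sender in some worse state $g$ must be submitting it too. That sender could have imitated the smaller dataset and saved $\lambda r(g,f)$, so the larger dataset must earn at least $v+\lambda r(g,f)$. But it costs the sender in state $f$ only $\lambda$ more, so that sender should not have stopped.

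This argument treats the sender as if they knew the state and faced no sampling noise. In the game, an imitator might instead be a sender who was misled by early luck and whose costs are now sunk. The proof in Appendix~\ref{app:main} shows that such senders are too rare to offset the honest ones, whatever the shape of the equilibrium rule.

When there are finitely many states, the solution is found from the bottom up, with one linear program for each state.

\begin{proposition}[Construction]\label{prop:lp}
For every $f\in\cF$,
\[
\mu(f)=\min\big\{|x|:\ x\in\R_+^{\cE},\ \ x\cdot r(g,f)\ge\theta(f)-\theta(g)+\mu(g)\ \text{ whenever }\theta(g)<\theta(f)\big\}.
\]
\end{proposition}

With one experiment, \eqref{eq:main} reads
\[
\theta(f)-U(f)=\sup_{g\ne f}\frac{(U(f)-U(g))^+}{r(g,f)-1}.
\]
In Example~\ref{ex:mean} we have $r(g,f)\ge\theta(f)/\theta(g)$, with equality when $g$ is a dilution of $f$. Try $U=(\theta^2+\tmin^2)/(2\theta)$. For $\theta(g)<\theta(f)$, the ratio above is at most $\theta(g)/2-\tmin^2/(2\theta(f))$, with equality for dilutions. Letting $g\to f$ verifies the equation and gives \eqref{eq:mean}. Likewise $Q(x,f)\ge(\tmin^2+2x\theta(f))^{1/2}$, with equality when the right side is at most $\theta(f)$. This gives \eqref{eq:sqrt}.

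\subsection{An efficiency theorem}

We next compare the receiver's action with the face value of the sender's entire dataset. This is the action the receiver would take if nothing were hidden. Let $\ell=\log(1/c)$.

\begin{theorem}[Precision]\label{thm:rate}
Suppose that Assumption~\ref{as:limit}(ii) holds and $\theta$ is Lipschitz. For every $\gamma>0$ and all small enough $c$ along any sequence of equilibria,
\[
\E\big[\,|a-m(t)|\ 1_{\{a\ge\tmin+\gamma\}}\big]\le2\varepsilon+3\Delta,
\]
where $\Delta=c^{1/3}\ell^3$. One can take $\Delta=c\,\ell^9$ in each of the following cases:
\begin{enumerate}
\item $\cF$ is finite;
\item there are two outcomes, $\theta$ is strictly increasing in the probability of success, and the equilibria are truth-leaning.
\end{enumerate}
\end{theorem}

In the binary case the receiver responds only to the number of successes. The sender stops when the next success is no longer worth its expected cost, and that cost depends on their estimate of the success rate. The number of successes at stopping therefore reveals the estimate, almost exactly.

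\begin{corollary}[Efficiency]\label{cor:eff}
Suppose that the data are Bernoulli with parameter $p$, that $\theta=p$, and that $p$ has a continuous positive density on $[p_0,p_1]\subset(0,1)$. Let $c^N\le\varepsilon=o(\sqrt c)$ for some $N$. Along any sequence of truth-leaning equilibria, $(a-m(t))/\sqrt c\to0$ and $c\tau\to(p^2-p_0^2)/(2p)$ in probability, and
\[
\frac{\sqrt\tau\,(a-p)}{\sqrt{p(1-p)}}\ \Rightarrow\ \mathcal N(0,1).
\]
\end{corollary}

Optional stopping and selective disclosure together therefore cost the receiver no precision at first order, relative to the data that were collected.

\section{Comparative statics}

Call a continuous function $U'$ on $\cF$ \emph{separating} if for every $f$ there is a plan $x$ with $|x|\le\theta(f)-U'(f)$ and $U'(f)-U'(g)\le x\cdot(r(g,f)-\one)$ for all $g$. Such payoffs can be supported by valuing each state correctly and asking for enough data to deter imitation.

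\begin{proposition}\label{prop:cs}
The function $U$ is the greatest separating function. It depends on the prior only through $\cF$, and weakly increases when $\cF$ shrinks. Moreover,
\[
b\,(\theta(f)-\tmin)\le\mu(f)\le\theta(f)-\tmin.
\]
\end{proposition}

Cheaper data therefore do not reduce the bill: the sender collects on the order of $1/c$ observations. For comparison, take $\theta$ Lipschitz and consider a planner who minimizes squared error plus sampling cost. That planner can achieve a total loss of $O(\sqrt c)$, and so collects $O(1/\sqrt c)$ observations on average. The excess is incurred even when the prior is already very favorable, since the sender must deter every state that the receiver considers possible.

Full transparency errs in the other direction. If the receiver saw every observation, the action would be $m(t)$, whose expectation is the prior mean under every strategy. The strategic sender would collect nothing. In this model, allowing the sender to hide data takes the receiver from no information to full information.

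\section{Experimental design}

With exogenous data, more distinguishing experiments help the receiver \citep{Gao}. Here the receiver learns the value under any menu of experiments that identifies the state. The first-order gain from a better design goes to the sender.

\begin{proposition}[Improvement]\label{prop:design}
Fix the states and their values. The payoff $U$ weakly increases in every state if an experiment is added, or if the experiments are replaced by ones with weakly greater factors $r_e(g,f)$ for all $e$, $g$ and $f$.
\end{proposition}

The proof of Theorem~\ref{thm:main} also shows that, in any limit distribution of play, the sender's plan almost surely attains the minimum in \eqref{eq:main}. With two states, the sender in the better state therefore spends only on experiments that maximize $r_e(f_L,f_H)$, and
\[
\mu(f_H)=\frac{\theta(f_H)-\theta(f_L)}{\max_e r_e(f_L,f_H)}.
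\]
The sender prefers the experiment that is hardest to fake, even if another has a much larger Kullback--Leibler divergence between the two states.

\section{Relationship to exogenous data}\label{sec:exog}

In \citet{Gao}, data are in effect free up to a privately known capacity. To connect the two models, give the strategic sender a private type $\omega=(\kappa,K)$. They pay $\kappa c$ per observation and must respect $c\tau\le K$. The multiplier $\kappa$ takes finitely many values, all at least $1$. The capacity $K$ has a bounded density on $[0,\infty)$ and possibly an atom at $\infty$. The variables $f$, $\kappa$ and $K$ are independent. Proposition~\ref{prop:exist} continues to hold. Define
\[
\theta_\kappa(f)=\min\Big\{\theta(g):\ g\in\cF,\ \ \frac1{|\cE|}\sum_e r_e(g,f)\le\kappa\Big\}.
\]
This is the worst value among states whose disadvantage in imitating $f$ could be offset by a lower cost.

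\begin{theorem}[Sources of pooling]\label{thm:private}
Under Assumption~\ref{as:limit}(i), take any sequence of equilibria and any weak limit of the law of $(f,\kappa,K,c\tau,a)$ for the strategic sender. In this limit, almost surely, either $c\tau=K$ or $a\ge\theta_\kappa(f)$. Consequently
\[
\limsup\ \E|a-\theta(f)|\le2\Pr(K\le1)+2\,\E[\theta(f)-\theta_\kappa(f)].
\]
\end{theorem}

The last term vanishes as the largest multiplier approaches $1$, so unraveling is robust to small uncertainty about costs. If the multiplier is known to be $1$, a sender is undervalued only after exhausting their capacity. Uncertainty about how much data the sender has is harmless when it comes from the sender's response to the data.

\section{Conclusion}

When the sender pays for data, the amount of supporting evidence becomes a signal of what was left out. We have shown that this signal reveals the value of the state in every equilibrium, and have computed its cost. The social loss from selective disclosure then takes the form of excess data collection.

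Several questions remain. We have proved efficiency only for binary outcomes, and we do not know whether the exponent $1/3$ in Theorem~\ref{thm:rate} can be improved in general. Our arguments use a lower bound on outcome probabilities, so they do not cover continuous data. They also do not cover honest senders who are rarer than Assumption~\ref{as:limit} allows.

\begin{thebibliography}{99}\small
\bibitem[Azevedo and Gottlieb(2017)]{AG} Azevedo, E. and D. Gottlieb (2017). Perfect competition in markets with adverse selection. \emph{Econometrica} 85.
\bibitem[Chen et al.(2022)]{CIS} Chen, C.-H., J. Ishida and W. Suen (2022). Signaling under double-crossing preferences. \emph{Econometrica} 90.
\bibitem[Cho and Sobel(1990)]{CS} Cho, I.-K. and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50.
\bibitem[Dai et al.(2026)]{DFP} Dai, Y., D. Fudenberg and H. Pei (2026). Bayesian persuasion with selective disclosure. arXiv:2601.05914.
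\bibitem[Dye(1985)]{Dye} Dye, R. (1985). Disclosure of nonproprietary information. \emph{Journal of Accounting Research} 23.
\bibitem[Dziuda(2011)]{Dziuda} Dziuda, W. (2011). Strategic argumentation. \emph{Journal of Economic Theory} 146.
\bibitem[Felgenhauer and Loerke(2017)]{FL} Felgenhauer, M. and P. Loerke (2017). Bayesian persuasion with private experimentation. \emph{International Economic Review} 58.
\bibitem[Felgenhauer and Schulte(2014)]{FS} Felgenhauer, M. and E. Schulte (2014). Strategic private experimentation. \emph{American Economic Journal: Microeconomics} 6.
\bibitem[Frankel and Kartik(2019)]{FK} Frankel, A. and N. Kartik (2019). Muddled information. \emph{Journal of Political Economy} 127.
\bibitem[Gao(2022)]{Gao} Gao, Y. (2022). Inference from selectively disclosed data. arXiv:2204.07191.
\bibitem[Grossman(1981)]{Grossman} Grossman, S. (1981). The informational role of warranties and private disclosure about product quality. \emph{Journal of Law and Economics} 24.
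\bibitem[Hart et al.(2017)]{HKP} Hart, S., I. Kremer and M. Perry (2017). Evidence games: Truth and commitment. \emph{American Economic Review} 107.
\bibitem[Henry(2009)]{Henry} Henry, E. (2009). Strategic disclosure of research results: The cost of proving your honesty. \emph{Economic Journal} 119.
\bibitem[Herresthal(2022)]{Herresthal} Herresthal, C. (2022). Hidden testing and selective disclosure of evidence. \emph{Journal of Economic Theory} 200.
\bibitem[L\^e and Tapia-Garc\'ia(2024)]{LT} L\^e, T. M. and S. Tapia-Garc\'ia (2024). On (discounted) global Eikonal equations in metric spaces. arXiv:2410.00530.
\bibitem[Lou(2023)]{Lou} Lou, Y. (2023). Private experimentation, data truncation, and verifiable disclosure. arXiv:2305.04231.
\bibitem[Matthews and Postlewaite(1985)]{MP} Matthews, S. and A. Postlewaite (1985). Quality testing and disclosure. \emph{RAND Journal of Economics} 16.
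\bibitem[Milgrom(1981)]{Milgrom} Milgrom, P. (1981). Good news and bad news: Representation theorems and applications. \emph{Bell Journal of Economics} 12.
\bibitem[Riley(1979)]{Riley} Riley, J. (1979). Informational equilibrium. \emph{Econometrica} 47.
\bibitem[Shin(2003)]{Shin} Shin, H. S. (2003). Disclosures and asset returns. \emph{Econometrica} 71.
\bibitem[Spence(1973)]{Spence} Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87.
\end{thebibliography}

\appendix

\section{Existence of equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Represent a strategy by its flows: the probability of reaching $t$ and running $e$, and the probability of stopping at $t$ and sending $s$. These satisfy linear equations that equate inflow and outflow at each $t$, and every nonnegative solution comes from a strategy. Restrict attention to flows with $\E\tau\le2/c$. They form a convex set that is compact in the product topology, and they satisfy $\Pr(\tau>n)\le2/(cn)$.

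Honest senders give each message positive probability. Together with the tail bound, this makes the rule $a\in[0,1]^{\mathbb N^{\cD}}$ given by Bayes' rule a continuous function of the flows.

Give the sender a bonus $\lambda\in(0,1)$ for sending $s=t$. Strategies with $\E\tau>2/c$ have negative payoff, so the restriction excludes no best response. The payoff is affine in the flows. It is the sum of a jointly continuous function of the flows and $a$, and the upper semicontinuous function $-c\E\tau$. Best responses therefore form a correspondence with nonempty convex values and closed graph. The Kakutani--Fan--Glicksberg theorem gives an equilibrium of the game with the bonus.

Suppose $a(s)>m(s)$ in this equilibrium. By Bayes' rule, a strategic sender with some $t\neq s$ and $m(t)>a(s)$ sends $s$. Then $a(s)\ge a(t)+\lambda$, so $a(t)<m(t)$. Hence $t$ is sent by a strategic sender with some $t'\ne t$. That sender could send $s$, so $a(t)\ge a(s)$, a contradiction. Thus $a\le m$. Letting $\lambda\to0$ along a convergent subsequence gives a truth-leaning equilibrium.

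In the model of Section~\ref{sec:exog}, only $\kappa$ and $\lfloor K/c\rfloor$ matter. The same proof applies with one set of flows for each of these countably many types.
\end{proof}

\section{Proof of unraveling}\label{app:main}

We prove the first two lemmas with the private type $\omega=(\kappa,K)$ of Section~\ref{sec:exog}. The baseline model is $\omega=(1,\infty)$. Throughout, $\|\cdot\|$ is the maximum norm and vector inequalities are coordinatewise. Constants $C$ may change from line to line but do not depend on $c$, $\varepsilon$ or the equilibrium.

For $y\in\R_+^{\cD}$, define
\[
P(y)=\max\{a(s):cs\le y\},\qquad u(f,\omega)=\sup\{P(xf)-\kappa|x|:\ |x|\le K\}.
\]
Thus $u$ is the payoff of a sender who knows $f$ and faces no sampling noise. It lies in $[0,1]$ and is nondecreasing in $K$, and only plans with $|x|\le1$ matter. We use two facts repeatedly:
\begin{equation}\label{eq:dom}
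\|y-xf\|\le z\ \Rightarrow\ y\le\big(x+\tfrac zb\one\big)f,
\qquad\text{and}\qquad
xf\le x'g\ \text{ for }x'_e=x_er_e(g,f).
\end{equation}
Since $r_e(g,f)\le1+\|f-g\|/b$, the second fact gives
\begin{equation}\label{eq:lip}
u\big(g,\kappa,K+\|f-g\|/b\big)\ge u(f,\kappa,K)-\kappa\|f-g\|/b.
\end{equation}
In the baseline model we write $u(f)$. This function is $1/b$-Lipschitz, and
\begin{equation}\label{eq:upper}
P(xf)\le u(g)+x\cdot r(g,f)\qquad\text{for all }x,f,g.
\end{equation}

For the strategic sender, let $x_e$ be $c$ times the number of runs of $e$, so that $|x|=c\tau$. Let $Y=a-\kappa|x|$ be the realized payoff and $Z=\|ct-xf\|$ the sampling noise.

\begin{lemma}\label{lem:regret}
In every equilibrium, $\E Z^2\le Cc$ and $\E|Y-u(f,\omega)|\le Cc^{1/4}$.
\end{lemma}

\begin{proof}
Stopping at once is feasible, so $\E\tau\le1/c$. Given $f$, the count of $d\in\cD_e$ minus $f(d)$ times the number of runs of $e$ is a martingale with increments bounded by $1$. Its second moment at stopping is at most the expected number of draws. Hence $\E Z^2\le|\cD|c^2\E\tau\le|\cD|c$.

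Put $\eta=c^{1/4}$, and take $c$ small. Since $u$ is bounded and monotone in $K$, and $K$ has a bounded density,
\begin{equation}\label{eq:cap}
\E\big[u(f,\kappa,K+h)-u(f,\kappa,(K-h)^+)\big]\le Ch\qquad\text{for all }h>0.
\end{equation}
When $Z\le\eta$, \eqref{eq:dom} gives $Y\le u(f,\kappa,K+C\eta)+C\eta$. Also $\Pr(Z>\eta)\le C\eta$ and $Y\le1$. So $\E(Y-u(f,\omega))^+\le C\eta$.

It remains to find a strategy with payoff at least $\E u(f,\omega)-C\eta$. Let $h=5|\cE|\eta/b$. If $K\le h$, which has probability at most $C\eta$, stop at once. Otherwise run each experiment $\lceil\eta/c\rceil$ times, and let $\hat f\in\cF$ be nearest to the empirical frequencies. By Chebyshev's inequality, $\Pr(\|\hat f-f\|>\eta)\le Cc/\eta^3=C\eta$.

Choose $\hat x$ with $|\hat x|\le\min\{1,K-h\}$ that attains $u(\hat f,\kappa,K-h)$ to within $\eta$. Run each $e$ a further $\lceil(\hat x_e+2\eta/b)/c\rceil$ times. In total, $c\tau\le|\hat x|+h\le K$. If $\|\hat f-f\|\le\eta$, then $c$ times the expected new count of $d\in\cD_e$ is at least $\hat x_e\hat f(d)+\eta$. So $ct\ge\hat x\hat f$ except with probability $Cc/\eta^2$. By \eqref{eq:lip} and \eqref{eq:cap}, this strategy earns at least $\E u(f,\omega)-C\eta$.
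\end{proof}

The next lemma shows that undervalued messages are sent by imitators who are nearly optimizing ex post.

\begin{lemma}\label{lem:imitator}
Take a sequence of equilibria satisfying Assumption~\ref{as:limit}, with $\omega=(1,\infty)$ in case (ii). Fix $f\in\cF$, a plan $x$ with all coordinates positive, and $\bar v<\theta(f)$. For all small enough $\delta>0$ and all $v\le\bar v$, the following holds. Let
\[
B=\{s:\ \|cs-xf\|\le\delta,\ a(s)\le v\},
\]
and suppose the probability that an honest sender's message is in $B$ stays bounded away from zero. Then for all small $c$ there are a state $g$, a type $\omega'=(\kappa',K')$ and a plan $y$ with $|y|\le K'$ such that
\[
\theta(g)\le v,\qquad y_e\ge x_er_e(g,f)-2\delta/b\ \text{ for all }e,\qquad u(g,\omega')+\kappa'|y|\le v+\delta.
\]
\end{lemma}

\begin{proof}
An honest sender in state $f'$ has $cs-Xf'\to0$ in probability. Because every $x_e$ is positive, $\|Xf'-xf\|\le2\delta$ forces $f'$ to be close to $f$. For small $\delta$, it therefore implies $\theta(f')\ge(\theta(f)+\bar v)/2$. So $\E[(\theta-v)1_B\mid\text{honest}]$ is eventually at least some $\gamma>0$.

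By Bayes' rule, $\E[(\theta-v)1_B]=\E[(a-v)1_B]\le0$. Hence, with probability at least $\varepsilon\gamma$, the strategic sender is in a state $g$ with $\theta(g)\le v$ and sends a message in $B$.

The probability that the strategic sender sends a message in $B$ and has $Z>\delta$ or $Y<u-\delta$ is $o(\varepsilon)$. In case (i) this follows from Lemma~\ref{lem:regret} and Markov's inequality. In case (ii), messages in $B$ require $c\tau\ge|x|/2$ when $\delta$ is small. The claim then follows from Lemma~\ref{lem:good} below with $\eta=\min\{\delta/2,|x|/4\}$, whose proof does not use the present lemma.

Thus some realization $(g,\omega',y,t,s)$ has $\theta(g)\le v$, $s\in B$, $Z\le\delta$ and $a(s)-\kappa'|y|\ge u(g,\omega')-\delta$. For $d\in\cD_e$ it satisfies
\[
y_eg(d)\ge ct(d)-\delta\ge cs(d)-\delta\ge x_ef(d)-2\delta.
\]
Dividing by $g(d)\ge b$ completes the proof.
\end{proof}

Call $x$ \emph{feasible at $f$} for $U$ if it satisfies the constraints in \eqref{eq:main}.

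\begin{lemma}\label{lem:comp}
If $U$ is a continuous solution of \eqref{eq:main} and $U'$ is separating, then $U'\le U$. In particular, \eqref{eq:main} has at most one continuous solution.
\end{lemma}

\begin{proof}
Let $f$ maximize $U'-U$. Then $U(f)-U(g)\le U'(f)-U'(g)$ for all $g$. The plan that $U'$ assigns to $f$ is therefore feasible at $f$ for $U$. So $\theta(f)-U(f)\le\theta(f)-U'(f)$, and the maximum is at most zero. Every continuous solution is separating, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sequences of equilibria exist by Proposition~\ref{prop:exist}. The functions $u$ are uniformly Lipschitz, and $\E|x|\le1$. So any subsequence has a further subsequence along which $u$ converges uniformly to some $U$, and the laws of $(f,x,a)$ for the strategic sender and $(f,X,a)$ for the honest sender converge weakly. Define $Q$ from this $U$. It is continuous, and $Q(x,f)\le U(f)+|x|$.

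Sampling noise vanishes for both senders. By \eqref{eq:dom} and \eqref{eq:upper}, the action is at most $Q(x,f)$ on the support of both limit laws. By Lemma~\ref{lem:regret}, $a=U(f)+|x|$ on the support of the strategic limit law.

\emph{Step 1: undervalued datasets have imitators.} Let $(f,x,v)$ be in the support of the honest limit law, with all $x_e>0$ and $v<\theta(f)$. For small $\delta$, Lemma~\ref{lem:imitator} applies with $v+\delta$ in place of $v$. Let $c\to0$ and then $\delta\to0$. By compactness, there is $g\in\cF$ with
\begin{equation}\label{eq:step1}
\theta(g)\le v\qquad\text{and}\qquad U(g)+x\cdot r(g,f)\le v.
\end{equation}
The pair $(f,X)$ has full support and actions are bounded. So for every $(f,x)$ there is some $v$ with $(f,x,v)$ in the support, and this $v$ is at most $U(f)+|x|$. Therefore, whenever all $x_e>0$ and $U(f)+|x|<\theta(f)$, there is $g$ with
\begin{equation}\label{eq:key}
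\theta(g)<\theta(f)\qquad\text{and}\qquad U(g)+x\cdot r(g,f)\le U(f)+|x|.
\end{equation}

\emph{Step 2: every plan feasible at $f$ costs at least $\theta(f)-U(f)$.} Suppose $x$ is feasible and costs less. Apply \eqref{eq:key} to $x+\lambda\one$ for a small $\lambda>0$. This gives $g\ne f$ with
\[
(x+\lambda\one)\cdot(r(g,f)-\one)\le U(f)-U(g)\le x\cdot(r(g,f)-\one).
\]
That is impossible, since $r(g,f)-\one$ is nonnegative and nonzero.

\emph{Step 3: revelation.} Under the strategic limit law, $U(f)+|x|=a\le Q(x,f)$. This says that $x$ is feasible at $f$. By Step 2, $a\ge\theta(f)$ almost surely. Bayes' rule and $\varepsilon\to0$ give $\E a=\E\theta(f)$ under the same law. Hence $a=\theta(f)$ and $|x|=\theta(f)-U(f)$ almost surely.

The set of pairs $(f,x)$ with $x$ feasible at $f$ and $|x|=\theta(f)-U(f)$ is compact. Its projection on $\cF$ is closed and has prior probability one, so it equals $\cF$. Together with Step 2, this shows that $U$ solves \eqref{eq:main}. By Lemma~\ref{lem:comp}, $U$ does not depend on the subsequence. So $u\to U$ along the whole sequence and part 1 holds. Part 2 follows from part 1 and Lemma~\ref{lem:regret}, since $c\tau=a-Y$.

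\emph{Step 4: the inference rule.} An honest dataset gives a consistent estimate of $f$, so its face value converges in probability to $\theta(f)$. In truth-leaning equilibria, the honest limit law therefore has $a\le\min\{\theta(f),Q(X,f)\}$. Almost surely all $X_e>0$. If $a<\theta(f)$, then \eqref{eq:step1} gives $Q(X,f)\le a$. This proves part 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
A minimizer in \eqref{eq:main} has $|x|=\mu(f)$. Its constraints can then be written as $x\cdot r(g,f)\ge\theta(f)-U(g)$, which include those in the proposition. Conversely, suppose $x$ satisfies the constraints in the proposition and $|x|<\mu(f)$. Applying \eqref{eq:key} to $x+\lambda\one$ gives $g$ with $\theta(g)<\theta(f)$ and $U(g)+x\cdot r(g,f)<\theta(f)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:cs} and~\ref{prop:design}]
Lemma~\ref{lem:comp} shows that $U$ is the greatest separating function, and \eqref{eq:main} involves the prior only through $\cF$. A separating function remains separating when states are removed, experiments are added, or the factors increase. This gives the monotonicity claims.

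The constant $\tmin$ is separating, so $\mu\le\theta-\tmin$. For the lower bound, let $g$ be a worst state, so that $U(g)=\tmin$. A minimizer $x$ at $f$ satisfies $\theta(f)-\tmin\le x\cdot r(g,f)\le\mu(f)/b$.
\end{proof}

\section{Proof of the efficiency theorem}

In this appendix there is one experiment and $\omega=(1,\infty)$. Realize the observations as an infinite sequence, and let $t_n$ count the first $n$. Let $1_d$ be the dataset with a single outcome $d$, and put $p(d\mid t)=\E[f(d)\mid t]\ge b$ and $A(t)=\max_{s\le t}a(s)$. The sender's value at $t$, ignoring sunk costs, satisfies
\[
V(t)=\max\Big\{A(t),\ -c+\sum_dp(d\mid t)V(t+1_d)\Big\}.
\]
In equilibrium the sender almost surely follows a maximizing branch, and on stopping at $t$ receives $A(t)=V(t)$. So $M_n=V(t_n)-cn$ is a martingale up to $\tau$, and $M_\tau=Y$.

We need one fact about collecting a given dataset $z$. In state $f$, the expected number of draws until the new data contain $z$ is at most
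\begin{equation}\label{eq:collect}
\max_d\frac{z(d)}{f(d)}+C\sqrt{|z|}.
\end{equation}
Indeed, the wait for $z(d)$ copies of $d$ has mean $z(d)/f(d)$ and variance at most $z(d)/b^2$. An expected maximum is at most the largest mean plus the sum of the standard deviations.

\subsection{Regularity of the sender's value}

Call an event \emph{negligible} if its probability is $O(c^j)$ for every $j$. Fix $\eta>0$, on which constants may now depend. Let $n_0=\lceil\eta/c\rceil$ and $n_1=\lceil\ell^2/c\rceil$. A dataset $t$ is \emph{regular} if $|t|\ge n_0$ and
\[
\Pr\big(\|f-t/|t|\|>\ell/\sqrt{|t|}\ \big|\ t\big)\le c^3.
\]
A realization of strategic play is \emph{good} if, for a suitable constant $C$:
\begin{enumerate}
\item[(G1)] $\tau\le n_1$;
\item[(G2)] $\|t_j-t_i-(j-i)f\|\le\ell\sqrt{j-i}$ for $0\le i\le j\le n_1$;
\item[(G3)] $t_n$ is regular for $n_0\le n\le n_1$;
\item[(G4)] $|M_j-M_i|\le C\ell^3c\sqrt{j-i}$ for $n_0\le i\le j\le\tau$.
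\end{enumerate}

\begin{lemma}\label{lem:good}
The event that the realization is not good is negligible. Uniformly over good realizations, $Z=o(1)$, and $Y\ge u(f)-\eta-o(1)$ if $\tau\ge n_0$.
\end{lemma}

\begin{proof}
From any history it reaches, an optimal strategy makes at most $1/c$ further draws in expectation. So it makes more than $j\lceil2/c\rceil$ further draws with probability at most $2^{-j}$. This gives (G1), and shows that continuation payoffs have bounded second moments. Hoeffding's inequality and a union bound give (G2). The conditional probability in the definition of regularity has negligible expectation at $t=t_n$. Markov's inequality and a union bound then give (G3).

For (G4), fix a regular $t$ and condition on it. Choose $f_t\in\cF$ within $\ell/\sqrt{|t|}$ of $t/|t|$. Then $\|f-f_t\|\le C\ell\sqrt c$ except with probability $c^3$. Define
\[
W(g)=\sup_{x\ge0}\{P(ct+xg)-x\}.
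\]
This function is $1/b$-Lipschitz and at least $u(g)$. Collecting $\lfloor xf_t/c\rfloor$ for a nearly optimal $x\le1$ shows, by \eqref{eq:collect}, that
\begin{equation}\label{eq:Vlow}
V(t)\ge W(f_t)-C\ell\sqrt c.
\end{equation}
Let $Y'$ be the continuation payoff of an optimal strategy from $t$, and let $Z'$ be the sampling noise in its new draws. As in Lemma~\ref{lem:regret}, $Y'\le W(f)+Z'/b$ and $\E[Z'\mid t]\le C\sqrt c$. So $Y'-V(t)$ has mean zero, and its positive part has mean at most $C\ell\sqrt c$. Hence
\[
\E\big[\,|Y'-V(t)|\ \big|\ t\big]\le C\ell\sqrt c.
\]

A sender at $t+1_d$ can ignore the extra observation and follow the same strategy. This earns $\E[Y'f(d)\mid t]/p(d\mid t)$. Therefore
\[
V(t+1_d)-V(t)\ \ge\ \frac{\E\big[(Y'-V(t))(f(d)-f_t(d))\mid t\big]}{p(d\mid t)}\ \ge\ -C\ell^2c.
\]
In the last step, the exceptional event contributes at most $Cc^{3/2}$ by the Cauchy--Schwarz inequality.

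If continuing at $t$ is optimal, these increments average to $c$ with weights at least $b$. So each is at most $C\ell^2c$ in absolute value. Start $M$ at time $i\ge n_0$, and stop it at $\tau$ or at the first irregular dataset. Azuma's inequality and a union bound over $i\le j\le n_1$ give (G4).

On a good realization, $Z\le c\ell\sqrt{n_1}=o(1)$. If $\tau\ge n_0$, then (G4) gives $Y\ge V(t_{n_0})-cn_0-C\ell^4\sqrt c$. By \eqref{eq:Vlow} and (G2), $V(t_{n_0})\ge u(f)-C\ell\sqrt c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

Take $\gamma\le1$ and set $\eta=b^2\gamma/4$. If $f_0$ is a worst state, then $a(s)\le u(f_0)+c|s|/b$, and $u(f_0)\to\tmin$ by the proof of Theorem~\ref{thm:main}. So for small $c$, an action of at least $\tmin+\gamma$ requires $c|s|\ge b\gamma/2$. By Lemma~\ref{lem:good}, good realizations have $c\tau\le2$.

Let $q(s)=\Pr(t_{|s|}=s)$. For small $c$ we have the following fact.

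\begin{quote}
$(\star)$ If $b\gamma/2\le c|s|\le3$, $q(s)\ge c^{2|\cD|+2}$ and $a(s)\le m(s)-c$, then $s$ is sent in a good realization whose final dataset $t'$ has $m(t')\le a(s)$.
\end{quote}

To see this, note that $\E[(m(t)-a(s))1_{\{\text{message }s\}}]=0$. Honest senders contribute at least $\varepsilon\cdot(c/C)\cdot q(s)\cdot c$ to this expectation. That is at least a fixed power of $c$, so realizations that are not good cannot offset it.

There are $O(c^{-|\cD|})$ datasets of size at most $2/c$. The probability of stopping at one with $q(t)<c^{|\cD|+1}$ is therefore $O(c)$. Consider a good realization in state $f$ that ends at $t$, with $q(t)\ge c^{|\cD|+1}$ and $A(t)\ge\tmin+\gamma$. We show below that
\[
\delta:=m(t)-A(t)\le\Delta.
\]
It follows that $(m(t)-a)^+1_{\{a\ge\tmin+\gamma\}}$ has expectation at most $\varepsilon+\Delta+O(c)$. By Bayes' rule the negative part has the same expectation, which proves the theorem. Suppose from now on that $\delta>\Delta$.

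\textbf{General and finite state spaces.} Let $n=\lfloor\delta/(4c)\rfloor$, so that $\ell^8\le n\le1/(4c)$. Let $z$ count $n$ further draws after $t$. With conditional probability at least $1/2$ given $t$, we have $\|z-nf\|\le C\ell\sqrt n$ and $t+z$ is regular. The first property holds because the posterior at $t$ concentrates within $C\ell\sqrt c$ of $f$, and $n\sqrt c\le\sqrt n$. The second holds because irregularity is negligible and $q(t)$ is not.

Some such $z$ has conditional probability at least $c^{|\cD|+1}$. Fix it and let $s=t+z$, so that $q(s)\ge c^{2|\cD|+2}$. Stopping at $t$ is optimal, so \eqref{eq:collect} gives
\begin{equation}\label{eq:gain}
A(s)-A(t)\le cn+C\ell c\sqrt n\le\delta/3.
\end{equation}

If a regular dataset has frequencies within $C\ell\sqrt c$ of a state, its face value is within $C\ell\sqrt c$ of that state's value. When $\cF$ is finite, it is within $c^3$. In either case the error is $o(\delta)$. Thus $m(s)=m(t)+o(\delta)$, and $(\star)$ applies to $s$. It gives a good realization in a state $g$ that ends at $t'\ge s$, with $V(t')=a(s)$ and $\theta(g)\le\theta(f)-\delta/2$. Write $r=r(g,f)$. Since $r-1\ge\|f-g\|/|\cD|$ and $\theta$ is Lipschitz,
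\begin{equation}\label{eq:rlow}
r-1\ge\delta/C\quad\text{in general},\qquad r-1\ge1/C\quad\text{if $\cF$ is finite}.
\end{equation}

Let $i$ be the first time at which this imitator's dataset $t'_i$ contains $t$, and let $j=|t'|-i$. Then $i\ge n_0$ and $V(t'_i)\ge A(t)$. By (G4) and \eqref{eq:gain}, $j\le n+C\ell\sqrt n+C\ell^3\sqrt j$. Since $n\ge\ell^8$, this implies
\begin{equation}\label{eq:jup}
j\le n+C\ell^3\sqrt n.
\end{equation}

Let $d$ be the outcome drawn at time $i$, so that $t'_i(d)=t(d)$. By (G2) for both realizations, $ig\ge|t|f-C\ell/\sqrt c$ in every coordinate, and $|ig(d)-|t|f(d)|\le C\ell/\sqrt c$. Dividing by $|t|\ge\eta/c$ shows that $f(d)/g(d)\ge r-C\ell\sqrt c$.

The imitator's last $j$ draws contain at least $z(d)$ copies of $d$. So (G2) gives $jg(d)+\ell\sqrt j\ge nf(d)-C\ell\sqrt n$, and hence $j\ge nr-C\ell\sqrt n$. Comparing with \eqref{eq:jup},
\[
r-1\le C\ell^3/\sqrt n.
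\]
By \eqref{eq:rlow}, this means $\delta\le C\ell^2c^{1/3}$ in general, and $n\le C\ell^6$ if $\cF$ is finite. Each is a contradiction for small $c$.

\textbf{Binary outcomes.} Write datasets as $(k,l)$, with $k$ successes and $l$ failures. We may assume that $\cF$ is not a singleton. Then the face value and the predictive probability of success $p(k,l)$ both increase strictly in $k$ and decrease strictly in $l$.

First, $A(k,l)$ depends only on $k$. Suppose that $a(k,l)>a(k,0)$. Truth-leaning gives $a(k,0)<m(k,l)\le m(k,0)$. So $(k,0)$ is sent by a strategic sender with a dataset $(k',l')$ such that $k'\ge k$ and $m(k',l')\le a(k,0)$. This sender must be unable to send $(k,l)$, so $l'<l$. But then $m(k',l')\ge m(k,l)>a(k,0)$, a contradiction. We may therefore write $A(k)$, which is nondecreasing.

Second, if continuing is optimal at $(k,l')$, then stopping is not optimal at $(k,l)$ for any $l<l'$. Induction on a finite horizon, followed by a limit, shows that $V$ is nondecreasing in $k$ and nonincreasing in $l$. If continuing is optimal at $(k,l')$, then $V(k+1,l')>V(k,l'+1)$, because $c>0$. The value of continuing at $(k,l)$ is then at least
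\[
-c+p(k,l)V(k+1,l')+(1-p(k,l))V(k,l'+1)\ >\ V(k,l')\ \ge\ A(k).
\]

Now let $t=(k,l)$ be the dataset fixed above, and let $s=(k+1,l)$. Waiting for one more success costs at most $c/b$ in expectation, so $a(s)\le A(k)+c/b$. Also $m(s)\ge m(t)$ and $q(s)\ge bq(t)$. Hence $(\star)$ gives a good realization that ends at $t'\ge s$, with
\[
m(t')\le a(s)=V(t')\le A(k)+c/b.
\]

Let $i$ be the last time at which this imitator has exactly $k$ successes, and let $j=|t'|-i$. By (G2) and the choice of $\eta$, $i\ge k\ge n_0$. The imitator continued at time $i$, while stopping at $(k,l)$ is optimal. So the imitator had at most $l$ failures at that time, and $m(t'_i)\ge m(t)$. Since $V(t'_i)\ge A(k)$, (G4) gives $j\le1/b+C\ell^3\sqrt j$, and thus $j\le C\ell^6$.

At a regular dataset $t''$, drawing $d$ changes the face value by $\operatorname{Cov}(\theta(f),f(d)\mid t'')/p(d\mid t'')$. This is at most $C\ell^2c$ in absolute value. Therefore $m(t')\ge m(t)-C\ell^8c$. It follows that $\delta\le C\ell^8c$, a contradiction for small $c$. \qed

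\begin{proof}[Proof of Corollary~\ref{cor:eff}]
Honest senders have vanishing probability and can be ignored. By Theorem~\ref{thm:main} and \eqref{eq:mean}, $a\to p$ and $c\tau\to\mu(p)=(p^2-p_0^2)/(2p)$ in probability. Since $p>p_0$ almost surely, Theorem~\ref{thm:rate} with arbitrarily small $\gamma$ gives $(a-m(t))/\sqrt c\to0$ in probability.

Let $S_n$ be the number of successes in the first $n$ draws. Laplace's method gives $m(t_n)=S_n/n+o(n^{-1/2})$, uniformly when $S_n/n$ is in a compact subset of $(p_0,p_1)$. Conditional on $p$, Kolmogorov's maximal inequality lets us replace $\tau$ by $\lfloor\mu(p)/c\rfloor$ in $\sqrt c\,(S_\tau-\tau p)$, with an error that vanishes in probability. The central limit theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:private}}

Pass to a subsequence along which the law of $(f,\kappa,K,x,a)$ converges. Let $(f,\kappa,K,x,v)$ be in the support of the limit, with $|x|<K$ and $v<\theta(f)$. It suffices to show that $v\ge\theta_\kappa(f)$.

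By Lemma~\ref{lem:regret}, there are realizations converging to this point along which $Z\to0$ and $Y-u\to0$. By \eqref{eq:dom}, for each fixed $\lambda>0$ with $|x|+|\cE|\lambda<K$,
\begin{equation}\label{eq:sandwich}
v-o(1)\ \le\ P\big((x+\lambda\one)f\big)\ \le\ v+\kappa|\cE|\lambda+o(1).
\end{equation}
The lower bound holds because these realizations have $ct\le(x+\lambda\one)f$ for small $c$. The upper bound holds because their value of $u$ tends to $v-\kappa|x|$, and the larger plan is within their capacity.

Fix such a $\lambda$, small enough that $v+\kappa|\cE|\lambda<\theta(f)$, and take $\delta$ much smaller than $\lambda$. By \eqref{eq:dom} and \eqref{eq:sandwich}, all messages with $\|cs-(x+\lambda\one)f\|\le\delta$ eventually have $a(s)\le v'$, where $v'=v+\kappa|\cE|\lambda+C\delta$. Honest senders send such messages with probability bounded away from zero. Lemma~\ref{lem:imitator} therefore gives $g$, $\omega'$ and $y$ with
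\[
\theta(g)\le v',\qquad y_e\ge(x_e+\lambda)r_e(g,f)-2\delta/b,\qquad u(g,\omega')+\kappa'|y|\le v'+\delta.
\]

The plan $y'_e=(x_e+\delta)r_e(g,f)$ is smaller than $y$, so it is within this sender's capacity. By \eqref{eq:dom} and \eqref{eq:sandwich}, $P(y'g)\ge v-\delta$ for small $c$. Hence $u(g,\omega')\ge v-\delta-\kappa'|y'|$. Since $\kappa'\ge1$,
\[
\lambda\sum_er_e(g,f)-C\delta\ \le\ |y|-|y'|\ \le\ \kappa|\cE|\lambda+C\delta.
\]
Let $\delta\to0$ and then $\lambda\to0$. Compactness gives $g\in\cF$ with $\theta(g)\le v$ and $\sum_er_e(g,f)\le\kappa|\cE|$. Thus $v\ge\theta_\kappa(f)$.

Finally, $u\ge0$ and Lemma~\ref{lem:regret} imply $|x|\le1$ in the limit, so capacity can bind only if $K\le1$. Bayes' rule gives $\E|a-\theta(f)|=2\,\E(\theta(f)-a)^+$ in the limit, and the stated bound follows. \qed

\end{document}
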